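\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}[1]{\mathcal{O}\!\left(#1\right)}
\newcommand{\Op}[1]{{\normalfont\textsc{#1}}}
\newcommand{\Nbar}{\overline{N}}

\title{Space-Optimal Cache-Oblivious Partially-Persistent Search Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much space a search tree needs in order to answer range queries in all its past versions with the optimal number of I/Os, when the block size $B$ is unknown. For every constant $\eps>0$ we give a cache-oblivious partially-persistent search tree that occupies $\Oh{N\log^\eps N}$ words after $N$ updates. It answers successor and range queries on a version of size $N_v$ in worst-case $\Oh{\log_B N_v+K/B}$ I/Os, where $K$ is the size of the output. Updates take amortized polylogarithmic time. The same technique gives static cache-oblivious structures of size $\Oh{N\log^\eps N}$, with optimal queries, for three-sided range reporting and for three-dimensional dominance reporting. The best previous space bound for these two problems was $N\log^{1/2+o(1)}N$, by Afshani and Zeh [SODA 2011]. They also showed that optimal queries require $\Omega(N\log^\delta N)$ space, for a $\delta>0$ that depends on the constant in the query bound. Our results close this gap: every positive exponent can be attained, and exponent zero cannot.
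\end{abstract}

\section{Introduction}

A partially-persistent search tree maintains an ordered set and keeps every earlier version available for queries. When the block size $B$ is known, persistence is essentially free. Persistent B-trees use linear space and report $K$ values from version $v$ in $\Oh{\log_B N_v+K/B}$ I/Os~\cite{ADT03,BGOSW96}. Brodal, Rysgaard and Svenning~\cite{BRS25} showed that the updates can even be buffered. Their structure views the history as a set of segments in the plane and cuts the plane into rectangles, whose size is chosen according to $B$.

A \emph{cache-oblivious} structure has to be efficient for all block sizes at once, so no single rectangle size will do. Storing the history once for each of $\log N$ sizes costs a logarithmic factor in space, and part of this overhead is known to be unavoidable. How large a part has been open even for a fixed history without deletions. That special case is \emph{three-sided range reporting}, where the known bounds on the overhead are $\Omega(\log^\delta N)$ and $\log^{1/2+o(1)}N$~\cite{AZ11}.

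In this paper we show that the lower bound gives the right answer. This remains so when deletions are allowed and the updates arrive online.

\subsection{The Cache-Oblivious Model}

In the I/O model~\cite{AV88}, data moves between an unbounded external memory and a cache of size $M$ in blocks of $B\ge2$ words, and each transfer is one I/O. A cache-oblivious algorithm~\cite{FLPR12} does not know $B$ or $M$, and it is analyzed under optimal cache replacement. We only need the cache to hold a sufficiently large constant number of blocks. A value, version number or pointer takes $\Oh1$ words, and values are only copied and compared. Logarithms are binary and are taken to be at least one, and so is $\log_B N$.

We use two standard facts. Scanning $K$ consecutive words takes $\Oh{1+K/B}$ I/Os. A complete binary tree on $N$ nodes in the \emph{van Emde Boas layout} allows any root-to-leaf path to be followed in $\Oh{\log_B N}$ I/Os~\cite{Prokop99}. This layout stores the upper half of the levels first and then the lower subtrees, each part recursively. All sorted arrays in which we search are stored this way.

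\subsection{Interface of a Partially-Persistent Search Tree}

Version $0$ is the empty set. We write $\mathcal S_v$ for the set in version $v$, and $N_v$ for its size.
\begin{description}
\item[$\Op{Insert}(x)$, $\Op{Delete}(x)$] Create a new version by adding $x$ to, or removing $x$ from, the latest version.
\item[$\Op{Range}(v,x,y)$] Report the values in $\mathcal S_v\cap[x,y]$, in any order.
\item[$\Op{Search}(v,x)$] Return the smallest value in $\mathcal S_v$ that is at least $x$.
\end{description}
We also consider two static problems on $N$ points. A \emph{three-sided} query reports the points in $[x_1,x_2]\times(-\infty,y]$. A \emph{dominance} query $q$ reports the points $p$ with $p\le q$ in every coordinate. Three-sided reporting is a special case of dominance reporting in three dimensions. It is also a special case of \Op{Range}, by inserting the $x$-coordinates in order of increasing~$y$.

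\subsection{Previous Work}

\begin{table}[t]
\centering
\caption{Space, in words, of structures with query cost $\Oh{\log_B N+K/B}$. The constant $\eps>0$ is arbitrary, whereas $\delta>0$ depends on the constant in the query bound. The lower bounds hold for all three problems.}
\label{tab:results}
\medskip
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
& Problem & Space\\ \hline
\textbf{Known block size}\\
\cite{ADT03,BGOSW96,BRS25} & persistent search tree & $\Oh N$\\
\cite{ASV99,Afshani08} & three-sided, 3D dominance & $\Oh N$\\ \hline
\textbf{Cache-oblivious}\\
\cite{AADH03,ABFL05,ArgeZeh06} & three-sided & $\Oh{N\log N}$\\
Afshani, Hamilton and Zeh~\cite{AHZ10} & 3D dominance & $\Oh{N\log N}$\\
Afshani and Zeh~\cite{AZ11} & three-sided, 3D dominance & $N\log^{1/2+o(1)}N$\\
\emph{This paper (Theorem~\ref{thm:persistent})} & persistent search tree & $\Oh{N\log^\eps N}$\\
\emph{This paper (Theorem~\ref{thm:static})} & three-sided, 3D dominance & $\Oh{N\log^\eps N}$\\ \hline
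\textbf{Cache-oblivious lower bounds}\\
Afshani, Hamilton and Zeh~\cite{AHZ11} & three-sided & $\Omega(N(\log\log N)^\delta)$\\
Afshani and Zeh~\cite{AZ11} & three-sided & $\Omega(N\log^\delta N)$\\ \hline
\end{tabular}
\end{table}

Driscoll, Sarnak, Sleator and Tarjan~\cite{DSST89} gave general methods for making linked structures persistent. For a known block size, optimal B-trees exist with partial persistence~\cite{ADT03,BGOSW96} and with full persistence~\cite{BRS23}.

In the cache-oblivious model, Bender, Cole and Raman~\cite{BCR02} studied persistent searching and its use in point location. Davoodi, Fineman, Iacono and \"Ozkan~\cite{DFIO14} gave a general transformation for partial persistence, which does not preserve the term $K/B$. Byde and Twigg~\cite{BT11} described versioned dictionaries with fast updates and linear space, with the weaker, amortized query bound $\Oh{\log N+K/B}$.

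The space needed for optimal queries has mainly been studied for the static problems; see Table~\ref{tab:results}. The closest earlier work is that of Afshani and Zeh~\cite{AZ11}, which contains both the best upper bound and the best lower bound. Their upper bound extends to a fixed history with deletions by a range-tree reduction, at the price of another factor $\log N$.

\subsection{Contribution}

\begin{theorem}\label{thm:persistent}
For every constant $\eps>0$ there is a deterministic cache-oblivious partially-persistent search tree that supports \Op{Search} in worst-case $\Oh{\log_B N_v}$ I/Os and \Op{Range} in worst-case $\Oh{\log_B N_v+K/B}$ I/Os. \Op{Insert} and \Op{Delete} take amortized $\log^{\Oh1}N_v$ time, and hence at most that many I/Os. After $N$ updates the structure occupies $\Oh{N\log^\eps N}$ words.
\end{theorem}

\begin{theorem}\label{thm:static}
For every constant $\eps>0$ there are cache-oblivious structures of size $\Oh{N\log^\eps N}$ that answer three-sided queries and three-dimensional dominance queries on $N$ points in worst-case $\Oh{\log_B N+K/B}$ I/Os.
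\end{theorem}

A range tree removes one side of a query at the cost of a factor $\log N$ in space. Theorem~\ref{thm:static} therefore also gives optimal queries for general orthogonal range reporting, in space $\Oh{N\log^{1+\eps}N}$ in the plane and $\Oh{N\log^{3+\eps}N}$ in three dimensions.

In neither theorem can the factor $\log^\eps N$ be lowered to $\log^{o(1)}N$. This follows from the lower bound of Afshani and Zeh, which we do not claim as new. Appendix~\ref{app:lower} gives a short proof with an explicit exponent.

\begin{theorem}[cf.~\cite{AZ11}]\label{thm:lower}
Let $\alpha\ge1$ be a constant. Suppose that a memory layout stores copies of $N$ points such that, for every $B$ and every three-sided query with $K$ answers, some $\alpha(\log_B N+K/B)$ blocks contain a copy of each answer. Then, for suitable point sets and infinitely many $N$, the layout holds at least $N\log^{1/(3\alpha)-o(1)}N$ copies.
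\end{theorem}

\paragraph{Outline of Data Structure.}
The hard case is $B\approx K\ge\sqrt N$. A query must then find its answers in $\Oh1$ contiguous pieces of memory of total length $\Oh K$. We arrange this for every $K$.

First, we set aside a small fraction of the objects and organize the others in a tree. Each query has all its remaining answers in one node, which is either small or only polylogarithmically larger than the output. For this step we use planar separators, which have been used to compact range reporting structures since Aggarwal, Hansen and Leighton~\cite{AHL90}. Within its node, the query is rounded to a grid of polylogarithmic size, and this adds only $\Oh K$ objects.

Second, we make every rounded query the union of $\Oh1$ contiguous pieces. Making a piece contiguous in a node cuts the objects of that node apart, and the cut remains in force in all descendants. Cuts thus accumulate along a path and fragment the queries further down. The main new idea is a way to distribute these irrevocable cuts over $\log^\eps N$ copies of the data, such that every query can still be assembled from $\Oh1$ uncut pieces.

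\section{The Layout}\label{sec:layout}

In this section the objects are points with a constant number $d$ of coordinates, and the queries are dominance queries. A \emph{problem} specifies which point sets and which queries may occur. Every subset of an allowed point set must be allowed.

\subsection{Decomposing Prefixes under Irrevocable Cuts}

A finite \emph{cut set} divides a totally ordered axis into \emph{cells} $(c,c']$ between consecutive cuts, including two unbounded cells. For $g^t$ thresholds known in advance, it is classical that each prefix can be assembled from $t$ intervals of a family with overlap $\Oh{tg}$; compare~\cite{BM80}. We need this when the thresholds arrive online and an interval becomes unusable once it has been cut.

\begin{lemma}\label{lem:prefix}
Let $g\ge2$ and $t\ge1$ be integers, and let at most $g^t$ thresholds arrive one by one. We can maintain $t(2g+1)$ cut sets, from which no cut is ever removed, with the following property. At all times, and for every threshold $\theta$ that has arrived, $(-\infty,\theta]$ is the disjoint union of at most $t$ intervals, each of which is a current cell of one of the cut sets.
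\end{lemma}

\begin{proof}
Every threshold has a \emph{level} and a \emph{color} in $\{1,\dots,2g+1\}$. Let $\Theta_j$ be the set of thresholds of level at least $j$. A \emph{$j$-gap} is a maximal interval without an element of $\Theta_{j+1}$. We maintain that each $j$-gap contains at most $2g$ thresholds of level $j$, and that their colors are distinct.

A new threshold enters level $1$; repeated thresholds are ignored. A threshold that enters level $j$ takes a color that is not used by the level-$j$ thresholds in its $j$-gap. If the gap now contains $2g+1$ of them, their median moves up to level $j+1$, as in a B-tree. This splits the gap into two, each with $g$ thresholds of level $j$.

Once $\Theta_{j+1}$ is nonempty, every $j$-gap contains at least $g$ thresholds of level $j$. Hence $|\Theta_{j+1}|\le|\Theta_j|/g$. It follows that $|\Theta_t|\le g$, so no threshold ever leaves level $t$.

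For each level $j\le t$ and color $c$, define the cut set
\[
C_{j,c}=\Theta_{j+1}\cup\{\text{thresholds of level $j$ and color $c$}\}.
\]
These sets only grow, because a threshold that leaves level $j$ joins $\Theta_{j+1}$.

Given $\theta$, let $\theta_j$ be the largest element of $\Theta_j$ that is at most $\theta$, or $-\infty$ if there is none. Then $\theta=\theta_1\ge\theta_2\ge\dots\ge\theta_{t+1}=-\infty$, and the intervals $(\theta_{j+1},\theta_j]$ partition $(-\infty,\theta]$. Suppose that such an interval is nonempty. Then $\theta_j$ has level exactly $j$; let $c$ be its color. The interval lies in one $j$-gap, where $\theta_j$ is the only level-$j$ threshold of color $c$. It is therefore a cell of $C_{j,c}$.
\end{proof}

\subsection{Laying Out a Hierarchy}

A \emph{hierarchy} on a point set $X$ is a rooted tree with a set $X_u$ for each node $u$. The root has the set $X$, and the sets of the children of $u$ are disjoint subsets of $X_u$.

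\begin{lemma}\label{lem:layout}
Let each node of a hierarchy on $X$ be given some thresholds in each coordinate, with at most $g^t$ thresholds per coordinate on any root-to-leaf path. Then there are $s=(t(2g+1))^d$ permutations of $X$ with the following property. For every node $u$, and every point $\theta$ whose coordinates are thresholds of $u$, the set $\{p\in X_u: p\le\theta\}$ is the disjoint union of at most $t^d$ contiguous subarrays of the permutations.
\end{lemma}

\begin{proof}
Run Lemma~\ref{lem:prefix} separately for each coordinate, from the root down. Each node takes over the state of its parent and then adds its own thresholds.

Fix one of the $s$ ways of choosing the index $(j,c)$ of a cut set in each coordinate. At every node $u$, the chosen cut sets form a $d$-dimensional grid, and this grid refines the grid of the parent. Consider all sets $X_u\cap Z$, where $u$ is a node and $Z$ is a cell of the grid at $u$. Two such sets are disjoint if their nodes are unrelated, or if they belong to different cells of the same node. If one node is an ancestor of the other, they are nested or disjoint, by refinement. So the family is laminar, and $X$ can be ordered such that each member is contiguous. This is the permutation for the fixed choice.

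By Lemma~\ref{lem:prefix}, the orthant $\{p:p\le\theta\}$ is the disjoint union of at most $t^d$ products of cells. Each product is a cell of one of the $s$ grids at $u$, so its points in $X_u$ are contiguous in the corresponding permutation.
\end{proof}

\subsection{Splitters}

A set of thresholds divides an axis into the thresholds themselves and the open gaps between them. A \emph{box} is a product of $d$ such parts, one for each coordinate. The box of a query is found by $d$ binary searches.

Let $X$ have $m\ge r^3$ points, and put $k=\lceil m/r^3\rceil$. An \emph{$r$-splitter} of $X$ consists of a partition of $X$ into sets $E,X_1,\dots,X_f$, and of $\Oh{r^3}$ thresholds per coordinate, such that the following hold.
\begin{description}
\item[(S1)] $f=\Oh{r^3}$, and each of $E,X_1,\dots,X_f$ has $\Oh{m/r}$ points.
\item[(S2)] Every box is \emph{large} or \emph{small}. In a large box, every allowed query reports at least $k$ points of $X$. For a small box there is an index $i$ such that every allowed query in the box reports only points of $E\cup X_i$.
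\end{description}

We obtain splitters from a theorem of Lipton and Tarjan~\cite{LT80}. For every $\eta\in(0,1)$, one can remove $\mathcal O(\sqrt{n/\eta})$ vertices from an $n$-vertex planar graph such that each remaining component has at most $\eta n$ vertices. These vertices can be found in $\Oh{n\log n}$ time.

\begin{lemma}\label{lem:planar}
Consider a planar graph with $\Oh{r^3}$ vertices, each of which \emph{carries} $\Oh k$ points of $X$. Suppose that the vertices carrying any one point induce a connected subgraph, if there are any. Then $X$ has a partition satisfying (S1) in which the points carried by any one vertex, or by any two adjacent vertices, lie in $E\cup X_i$ for a single~$i$.
\end{lemma}

\begin{proof}
Apply the theorem with $\eta=1/r$. It removes $\Oh{r^2}$ vertices and leaves components with $\Oh{r^2}$ vertices each. Let $E$ be the set of points carried by removed vertices. By connectivity, any other carried point is carried within exactly one component, and we form one set $X_i$ per component. All these sets have size $\Oh{r^2k}=\Oh{m/r}$. The points that no vertex carries are divided arbitrarily into at most $r$ further sets of size $\Oh{m/r}$. Two adjacent vertices that both remain lie in the same component, which gives the last claim.
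\end{proof}

\subsection{Building the Structure and Handling Queries}

A \emph{base structure} for a problem stores $m$ points in $\Oh{m\log^a m}$ words, for a constant integer $a\ge1$, and answers queries cache-obliviously in $\Oh{\log_B m+K/B}$ I/Os.

\begin{proposition}\label{prop:main}
Suppose that a problem has a base structure, and that every allowed set of $m\ge r^3$ points has an $r$-splitter, for all $r\ge2$. Let $\ell=\lceil\log N\rceil$ and let $1\le t\le\log\ell$ be an integer. Then $N$ points can be stored in
\[
\Oh{N\bigl(t^d\ell^{\,c/t}+\log^a\ell\bigr)}
\]
words, where $c=5d(a+1)$, such that queries take $\Oh{\log_B N+t^d+K/B}$ I/Os. If splitters and base structures can be built in time linear in their number of points, up to a factor $\ell^{\Oh1}$, then so can this structure.
\end{proposition}

For constant $t>c/\eps$ the space is $\Oh{N\log^\eps N}$ and the query bound is optimal. The rest of this section proves the proposition. We may assume that $N$ exceeds a large constant. Put $r=\ell^{a+1}$ and $R=r^{3d+3}$.

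\paragraph{The Hierarchy.}
A node $u$ with $|X_u|\le R$ is a leaf. For any other node we take an $r$-splitter of $X_u$, with parameter $k_u=\lceil|X_u|/r^3\rceil$, and make its nonempty sets $X_i$ the children of $u$. The points of its set $E$ are marked as \emph{exceptional}. By (S1), a child is smaller than its parent by a factor of at least $\sqrt r$. The height is therefore $\Oh{\log_R N}$, and it is at most $\ell$. Each depth contributes $\Oh{N/r}$ exceptional points, so there are $\Oh{N/\ell^a}$ in total.

We build one base structure on all exceptional points, which takes $\Oh N$ words. We also build one on the points of each leaf, which takes $\Oh{N\log^aR}=\Oh{N\log^a\ell}$ words in total.

\paragraph{Rounding.}
At an internal node $u$, we add every $k_u$-th coordinate of $X_u$, in sorted order, to the thresholds of each axis. There are still $\Oh{r^3}$ thresholds per axis, and (S2) still holds. Now every open gap contains the coordinates of fewer than $k_u$ points.

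Consider a large box $I_1\times\dots\times I_d$ that contains an allowed query. Its \emph{corner} is the point $\theta$, where $\theta_i$ is the largest $i$-th coordinate of a point of $X_u$ that lies in or below $I_i$. Let $q$ be an allowed query in the box, with $K_u\ge k_u$ answers in $X_u$. Every answer $p$ satisfies $p\le\theta$. A point with $p\le\theta$ that is not an answer has some coordinate in an open gap $I_i$. Hence
\begin{equation}\label{eq:round}
|\{p\in X_u:p\le\theta\}|\ \le\ K_u+dk_u\ \le\ (d+1)K_u .
\end{equation}

The corners at a node use $\Oh{r^3}$ different values per coordinate, so at most $r^5$ values are used on any path. We apply Lemma~\ref{lem:layout} to these values with $g=\lceil r^{5/t}\rceil$. The resulting permutations occupy $\Oh{Nt^d\ell^{\,c/t}}$ words.

\paragraph{Node Records.}
The record of an internal node contains its sorted thresholds and a table with one entry per box. For a small box, the entry points to the child given by (S2), or is empty if that set is empty. For a large box, it lists the at most $t^d$ subarrays for the corner. A record has $\Oh{r^{3d}t^d}\le R/r$ words. There are at most $\ell N/R$ internal nodes, so all records take $\Oh N$ words. We store the tree of records in van Emde Boas order.

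\paragraph{Queries.}
A query is first answered on the exceptional points. It then walks down from the root, following the entries of its small boxes. By (S2), all answers that are not exceptional stay in the set of the current node. The walk ends at an empty entry, at a leaf, or at a large box. At a leaf we query the base structure. At a large box we scan the listed subarrays and report the answers that are not marked as exceptional. The subarrays are disjoint as point sets, so nothing is reported twice. By~\eqref{eq:round}, the scan takes $\Oh{t^d+K/B}$ I/Os.

It remains to bound the walk, which visits $\Oh{\log_RN}$ records. If $B<R^4$, each record costs $\Oh{\log_BR}$ I/Os, for a total of $\Oh{\log_BN}$. Otherwise, note that a subtree with $h$ levels occupies at most $R^h$ words. The layout therefore divides the walk into contiguously stored subtrees of at most $B$ words, all of which have $\Omega(\log_RB)$ levels unless the walk ends in them. Again the total is $\Oh{\log_BN}$.

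\paragraph{Construction.}
The permutations are produced from the root down. At a node $u$, each contiguous piece inherited from the parent is sorted by its cell in the grid at $u$, and then by child. The table entries of $u$ are read off from the resulting positions. This takes $|X_u|\,\ell^{\Oh1}$ time per node, and working space proportional to the final size. Proposition~\ref{prop:main} follows.

\section{The Persistent Data Structure}

\subsection{Geometric Interpretation of Partial Persistence}

As in~\cite{BRS25}, a value $z$ that is inserted in version $b$ and deleted in version $e$ is represented by the segment $\{z\}\times[b,e)$. We set $e=\infty$ if it has not been deleted. A \emph{history} is a set of such segments. We identify the segment with the point $(-z,z,b,-e)$, where a minus sign stands for the reversed order. Then $\Op{Range}(v,x,y)$ is the dominance query $(-x,y,v,-(v+1))$. This is a problem in the sense of Section~\ref{sec:layout}, with $d=4$. We next provide a base structure and splitters for it.

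\subsection{Partitioning the Plane into Rectangles}

The following is the usual partition behind persistent B-trees~\cite{ASV99,BGOSW96,BRS25}, with a free size parameter. A \emph{rectangle} is a half-open range of values times a range of versions. It is \emph{open} while it covers the latest version.

\begin{lemma}\label{lem:rect}
Consider an initial set of $m_0$ values, followed by $m$ updates. Let \emph{checkpoints} be given, with at most $k$ updates before the first, between any two consecutive ones, and after the last. We can maintain a partition of the plane into $\Oh{1+(m_0+m)/k}$ rectangles, opened and closed only at the start and at checkpoints, such that:
\begin{description}
\item[(R1)] every rectangle starts with fewer than $8k$ values and receives fewer than $2k$ updates;
\item[(R2)] in every version, either there is only one rectangle, or each contains at least $2k$ values.
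\end{description}
\end{lemma}

\begin{proof}
To \emph{open} a range of values, divide it into rectangles that each contain at least $4k$ and fewer than $8k$ current values. If the range has fewer than $4k$ values, use one rectangle. We start by opening the whole axis.

At a checkpoint, as long as some open rectangle has received at least $k$ updates, we close it together with one open neighbor, if there is one, and open their combined range. This gives (R1). Whenever two or more rectangles are open, each of them started with at least $4k$ values. This holds by induction: two closed neighbors still contain at least $2k$ values each, so their combined range has at least $4k$. Now (R2) follows from (R1). Each step opens at most five rectangles and is charged to $k$ updates.
\end{proof}

By (R1), a rectangle meets fewer than $10k$ segments.

\subsection{A Structure with Polylogarithmic Overhead}

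The next structure keeps rectangles of all sizes. It finds the right size through a square-root recursion in the style of~\cite{BCR02}.

\begin{lemma}\label{lem:base}
There is a constant $a$ such that, for every $W$, an initial set of at most $W$ values and at most $W$ online updates can be handled in $\Oh{W\log^aW}$ contiguous words and $\Oh{W\log^aW}$ total time. \Op{Search} takes $\Oh{\log_BW}$ I/Os and \Op{Range} takes $\Oh{\log_BW+K/B}$ I/Os. The updates may carry any increasing version numbers.
\end{lemma}

\begin{proof}
For $W$ below a large constant we use a list of segments. Otherwise let $k_0=\lceil\sqrt W\rceil$, and place a checkpoint after every $k_0$ updates. We maintain the rectangles of Lemma~\ref{lem:rect} at each \emph{scale} $k=k_0,2k_0,4k_0,\dots$, up to the first scale that is at least $W$. At this last scale there is only one open rectangle, by (R2).

Every rectangle has an array of $10k$ slots holding its segments. Every rectangle of scale $k_0$ also has a recursive structure with parameter $8k_0$. At the start and at each checkpoint we write a \emph{directory}. It contains, for each scale, the sorted array of the open rectangles, and it has $\mathcal O(\sqrt W)$ words. The version numbers of the checkpoints are kept in a sorted array, whose unused entries are $\infty$. All space is reserved in advance.

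An update is applied to one rectangle at each scale and to one recursive structure. With auxiliary balanced trees, the work at each scale takes amortized $\Oh{\log W}$ time. Both the space and the total time therefore satisfy
\[
F(W)=\Oh{W\log^2W}+\mathcal O(\sqrt W)\cdot F(8\lceil\sqrt W\rceil).
\]
The recursion has depth $\Oh{\log\log W}$, and $F(W)/W$ grows by a constant factor per level. Hence $F(W)=\Oh{W\log^aW}$ for some constant $a$.

A \Op{Range} query finds the directory for its version. There it finds the number $j$ of rectangles of scale $k_0$ that it meets. Suppose that $j\ge3$, or that $j=2$ and the query is unbounded on one side. Then $K=\Theta(jk_0)$ and $K\le10jk_0$, by (R1) and (R2). Take the smallest scale $k\ge10jk_0$, or the last scale if there is none. At this scale the query meets at most two rectangles, by (R2), and we scan their arrays of length $\Oh k=\Oh K$.

In the remaining cases we recurse into the $j\le2$ rectangles. If $j=2$, each of the two recursive queries can be made unbounded on the side of the common boundary. The recursion therefore branches at most once.

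\Op{Search} descends into the rectangle containing $x$, and remembers the deepest right neighbor that it sees. If it finds no answer, it searches that neighbor for its minimum. By (R2), this takes one more descent.

A structure with parameter $W'$ costs $\Oh{\log_BW'}$ I/Os on a descent, apart from the final scan. As soon as a recursive structure has at most $B$ words, the rest of the descent stays within two blocks. The larger structures have $\log W'=\Omega(\log B)$, so their costs form a geometric series with sum $\Oh{\log_BW}$.
\end{proof}

Feeding the endpoints of a fixed history to Lemma~\ref{lem:base}, in order of version, gives a base structure.

\subsection{Storing a Fixed History}

\begin{lemma}\label{lem:history}
For every constant $\eps>0$, a history of $N$ segments can be stored in $\Oh{N\log^\eps N}$ words, in time $N\log^{\Oh1}N$, such that \Op{Search} takes $\Oh{\log_BN}$ I/Os and \Op{Range} takes $\Oh{\log_BN+K/B}$ I/Os.
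\end{lemma}

\begin{proof}
We construct an $r$-splitter for a history $X$ of $m\ge r^3$ segments. Apply Lemma~\ref{lem:rect} to the endpoints of $X$, with $k=\lceil m/r^3\rceil$ and a checkpoint after every update. This gives $\Oh{r^3}$ rectangles, and we let each carry the $\Oh k$ segments that it meets.

Embed the values that occur in the real line, and call two rectangles adjacent if they share a piece of boundary of positive length. The resulting graph is planar. Since the ranges are half-open, consecutive rectangles along a segment are adjacent, and so are consecutive rectangles within one version. Lemma~\ref{lem:planar} therefore gives a partition satisfying (S1).

As thresholds we take the coordinates of the sides of the rectangles. The box of a query then determines which rectangles it meets. If it meets three or more, it passes through a whole rectangle and has at least $2k$ answers, by (R2), so the box is large. Otherwise it meets one rectangle or two adjacent ones, and the box is small by Lemma~\ref{lem:planar}. This proves (S2), and Proposition~\ref{prop:main} gives the claims about space, time and \Op{Range}.

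For $\Op{Search}(v,x)$, we add a second table to each record. By (R2), the successor of $x$ in version $v$ among the segments of $X_u$, if it exists, lies in the rectangle containing $(x,v)$ or in its right neighbor. The table gives the child that Lemma~\ref{lem:planar} provides for these two rectangles. If the overall answer is not exceptional, following the tables leads to the leaf that contains it. We search that leaf and the exceptional segments, and return the smaller result.
\end{proof}

\subsection{Handling Updates}

We use global rebuilding~\cite{Overmars83}. An \emph{epoch} that starts with $\Nbar$ values lasts for $\lceil\Nbar/2\rceil$ updates, so all its versions have size $\Theta(\Nbar)$. While the set is smaller than a large constant, every version is simply stored in full. An array indexed by version number points to the structure for each version.

Let $\ell=\lceil\log\Nbar\rceil$. We divide an epoch into \emph{phases} of $W=\lceil\Nbar/\ell^a\rceil$ updates, where the last phase may be shorter. At the end of every phase we store the whole history of the epoch by Lemma~\ref{lem:history}, and discard the previous such structure of the epoch. The initial values are treated as if they were inserted just before the epoch. This takes amortized $\ell^{\Oh1}$ time per update. It remains to handle the versions of the current phase.

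\paragraph{The Current Phase.}
We keep the values present at the start of the phase in a sorted array $A$. We also keep an initially empty structure $D$ from Lemma~\ref{lem:base}, with parameter $2W$. It occupies $\Oh{\Nbar}$ words. New values are inserted into $D$. Each entry of $A$ is stamped with the version in which it ceases to be \emph{valid}. Deleting a value either stamps its entry in $A$ or deletes it from $D$.

A dyadic interval of positions in $A$ is \emph{evacuated} in the first version in which at least half of its entries have been deleted. At that moment, all its valid entries are stamped and their values are inserted into $D$. The maximal evacuated intervals are disjoint, so at most $W$ values are moved in a phase, and $D$ receives at most $2W$ updates. An array translates the versions of the phase into versions of $D$. In every version, the set is the disjoint union of the valid entries of $A$ and the content of $D$.

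Over $A$ we keep a complete binary search tree in van Emde Boas layout, whose nodes are the dyadic intervals. Each node counts its deleted and its valid entries. For both children, it also records the version in which the child was evacuated and the version in which it lost its last valid entry. Maintaining this takes $\Oh\ell$ time per deleted or moved value.

\paragraph{Queries in the Current Phase.}
A query is answered in $D$ and in $A$. For \Op{Search}, the recorded versions allow us to find the next valid entry of $A$ along two root-to-leaf paths.

For \Op{Range}, decompose the range of positions into maximal dyadic intervals. They form a left chain of strictly increasing lengths, followed by a right chain of strictly decreasing lengths. Two root-to-leaf paths show which of them are evacuated in the queried version. An evacuated interval has no valid entries. Any other interval has length less than $2K$, since more than half of its values are undeleted and therefore are answers.

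We scan the left chain up to and including its longest interval that is not evacuated, and treat the right chain symmetrically. These two scans cover all valid entries in the range, and each has length at most $4K$. The query takes $\Oh{\log_B\Nbar+K/B}$ I/Os.

\paragraph{Space Usage.}
An epoch occupies $\Oh{\Nbar\log^\eps\Nbar}$ words at all times. A completed epoch contains $\Omega(\Nbar)$ updates, and the current epoch can be charged to its predecessor. This completes the proof of Theorem~\ref{thm:persistent}.

\section{Dominance Reporting}

We apply Proposition~\ref{prop:main} with $d=3$. We may assume that points and queries lie in a bounded region. Two known results are needed.
\begin{itemize}
\item Afshani, Hamilton and Zeh~\cite{AHZ10} answer three-dimensional dominance queries on $m$ points cache-obliviously in $\Oh{\log_Bm+K/B}$ I/Os, using $\Oh{m\log m}$ space. This is our base structure.
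\item For any $m$ points in three dimensions and any $1\le k\le m$ there is a \emph{shallow cutting}~\cite{Afshani08}. This is a set of $\Oh{m/k}$ \emph{apexes}, each dominating $\Oh k$ of the points, such that every query that dominates at most $k$ points is dominated by an apex.
\end{itemize}

To construct an $r$-splitter of a set $X$ with $m\ge r^3$ points, take a shallow cutting for $k=\lceil m/r^3\rceil$. Let each apex carry the points that it dominates. Increase the coordinates of the apexes slightly, without changing what they carry, so that they differ from each other and from those of the points. Then discard every apex that is dominated by another.

An apex $w$ projects to the quadrant $(-\infty,w_1]\times(-\infty,w_2]$. Its \emph{face} consists of the locations in this quadrant at which $w$ has the largest third coordinate among all apexes whose quadrants contain the location. Along with any location, the face contains the rectangle between that location and $(w_1,w_2)$. The faces are thus connected and disjoint, and the graph of faces that share a boundary of positive length is planar.

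Let $w$ carry the point $p$. Follow a curve from the face of $w$ to $(p_1,p_2)$, staying inside the rectangle $[p_1,w_1]\times[p_2,w_2]$ and avoiding the corners of all faces. Every face on the curve belongs to an apex $w'$ whose quadrant contains $(p_1,p_2)$, and $w'_3\ge w_3\ge p_3$. So $w'$ also carries $p$. All apexes that carry $p$ are therefore connected, through such apexes, to the face containing $(p_1,p_2)$.

Lemma~\ref{lem:planar} now gives a partition satisfying (S1). As thresholds we take the coordinates of the apexes. The box of a query determines which apexes dominate it. If none does, the query has more than $k$ answers and the box is large. Otherwise a single apex carries all its answers, and the box is small. This proves (S2), and with it Theorem~\ref{thm:static}.

\section{Discussion and Open Problems}

Lemma~\ref{lem:history} also covers a fully persistent history whose version tree is given. An Euler tour of that tree, undoing each update on the way back, turns it into a linear history of twice the length.

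Proposition~\ref{prop:main} gives a trade-off for the static problems. Choosing $t=\Theta(\log\log N)$ lowers the space to $N(\log\log N)^{\Oh1}$, and adds only $(\log\log N)^{\Oh1}$ I/Os to a query. The query bound then remains optimal for all $B\le N^{1/(\log\log N)^4}$. So the factor $\log^\eps N$ is needed only for very large blocks. The exact dependence of the exponent on the constant in the query bound remains to be determined.

Our updates take polylogarithmic time, whereas those of~\cite{BRS25} can take $o(1)$ I/Os when $B$ is known. We do not know how far the update cost can be lowered while keeping both queries and space optimal.

The lower bound of~\cite{AZ11} also holds for halfspace reporting in three dimensions. Lemma~\ref{lem:layout} relies on cuts being axis-parallel, and we leave open whether $\Oh{N\log^\eps N}$ space suffices for halfspaces.

\appendix
\section{The Lower Bound}\label{app:lower}

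We prove Theorem~\ref{thm:lower}. The strategy comes from~\cite{AHZ11,AZ11}: a small configuration forces a few points to be copied often, and recursion extends this to most points.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $h$ be large. A \emph{gadget} has one cluster of points near $(b,-e)$ for each dyadic interval $[b,e]\subseteq\{1,\dots,2^{h-1}\}$. The clusters are tiny, have equal sizes, and are perturbed to have disjoint $x$-ranges. There are $G=2^h-1$ clusters, in layers $i=0,\dots,h-1$, where layer $i$ consists of the $2^i$ intervals of length $2^{h-1-i}$. For each $j\in\{1,\dots,2^{h-1}\}$, the query with $x\le j+\frac12$ and $y\le-j+\frac12$ reports exactly the $h$ clusters whose intervals contain $j$.

Every cluster is itself a scaled gadget, to depth $2G$, where the clusters are single points. Thus $N=G^{2G}$ and $2^h=\log^{1-o(1)}N$. The third side of a query can restrict it to any one gadget.

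Consider a gadget in one of the top $G$ levels. Its clusters have size $Z\ge\sqrt N$. Take $B=hZ$, so that each of its queries is covered by at most $\beta=3\alpha$ blocks. Call a block \emph{rich} for a cluster if it holds copies of at least $Z/\beta$ of its points. A block is rich for at most $\beta h$ clusters of the gadget.

For each query, every one of its $h$ clusters has a rich block among the covering blocks. Some block is therefore rich for at least $h/\beta$ of them, and so for clusters in two layers $i$ and $i'$ with $i'-i\ge h/\beta-1$. At least $2^{h-1}/h^2$ queries have the same pair $(i,i')$. These queries involve at least $2^{i'}/h^2$ different clusters of layer $i'$, and hence at least $2^{i'}/(\beta h^3)$ different blocks. Each of these blocks holds at least $Z/\beta$ copies of points of layer $i$. That layer has $2^iZ$ points, so their average number of copies is at least
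\[
s=\frac{2^{h/\beta-1}}{\beta^2h^3}=\log^{1/(3\alpha)-o(1)}N .
\]

Starting with the outermost gadget, mark the points of such a layer and continue in all unmarked clusters. Each of the top $G$ levels marks at least a fraction $1/G$ of the remaining points, so at least half of all points are marked in the end. The marked layers are disjoint. The layout therefore holds at least $sN/2$ copies.
\end{proof}

\end{document}
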